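\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem*{con*}{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\by}[1]{\overset{#1}{=}}

\title[Short proofs of three results on the half-plane property]{Short proofs of three results on real zero polynomials and the half-plane property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of three theorems of Kummer and Sawall. We refute the weak real zero amalgamation conjecture with two $3\times3$ determinants, using only a classical lemma on multiple roots. With the same lemma we show by hand that the relaxation $P_1$ of the matroid $P_8$ does not have the weak half-plane property. Finally, we deduce the half-plane property of quaternionic unimodular matroids from their definition, without determinants.
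\end{abstract}
\maketitle

\section{Introduction}
A real polynomial $P$ in $n$ variables is a \emph{real zero polynomial} if $P(ta)\in\R[t]$ is real-rooted for every $a\in\R^n$. Given $F\in\R[x,y]$ and $G\in\R[x,z]$, where $x,y,z$ are tuples of variables, we call $H\in\R[x,y,z]$ an \emph{amalgam} of $F$ and $G$ if $H(x,y,0)=F$ and $H(x,0,z)=G$. Sawall and Schweighofer found real zero polynomials that agree on six shared variables and have no real zero amalgam. For two shared variables they expected a positive answer:

\begin{con*}[{\cite[Conjecture~7.6]{SS}}]
Let $x=(x_1,x_2)$. Any two real zero polynomials $F\in\R[x,y]$ and $G\in\R[x,z]$ with $F(x,0)=G(x,0)$ have a real zero amalgam.
\end{con*}

Kummer and Sawall \cite[\S3]{KS} disproved this. They constructed cubics $F$ and $G$, with one unshared variable each, such that $F^m$ and $G^m$ have no real zero amalgam for any $m\geq1$. Their proof turns a real zero amalgam into an amalgam of polymatroids. It relies on G{\aa}rding's theory of hyperbolicity cones, on Br\"and\'en's theorem on supports of stable polynomials \cite{Bra}, and on the half-plane property of two relaxations of the Fano matroid \cite{COSW,WW}.

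In \Cref{sec:amal} we prove the same statement, for all powers, with the cubics
\begin{equation}\label{eq:FG}
\begin{aligned}
F&=(1+x_2-x_1^2)(2+x_2+y),\\
G&=(1+x_2-x_1^2)(2+x_2)+(1+x_2)z.
\end{aligned}
\end{equation}
The idea is that $F$ is singular along a real parabola. Every real zero amalgam must be singular along this parabola as well, and hence also at its nonreal points. But two of these points lie in the plane $y=0$, and $G$ is smooth there. The only tool is the classical \Cref{lem:mult}, which we prove in a few lines. The passage to polymatroids in \cite{KS} is not needed, and we do not reprove it.

The second result of \cite{KS} refutes a conjecture of Br\"and\'en and Gonz\'alez D'Le\'on:

\begin{con*}[{\cite[Conjecture~4.2]{BD}}]
The class of matroids with the weak half-plane property is closed under relaxation.
\end{con*}

The counterexample in \cite[\S4]{KS} is the relaxation $P_1$ of $P_8$. The proof determines the possible coefficients of a stable polynomial with support $P_1$ by two computer calculations and then evaluates a Rayleigh difference. In \Cref{sec:whpp} we treat the same matroid by hand. Like \cite{BD,KS}, we start from Br\"and\'en's quadrangle relations. A short list of them suffices, because \Cref{lem:mult} supplies a linear relation which forces the coefficient of the new basis to vanish.

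The third result of \cite{KS} confirms a conjecture that Pendavingh and van Zwam attribute to Wagner:

\begin{con*}[{\cite[Conjecture~6.9]{PvZ}}]
If a matroid is quaternionic unimodular, then it has the half-plane property.
\end{con*}

The proof in \cite[\S5]{KS} is short, but it rests on the quaternionic Cauchy--Binet theorem and on the theory of strong QU matrices from \cite{PvZ}. The proof in \Cref{sec:qu} needs neither. It carries over two familiar ideas from electrical networks: Kirchhoff's expression of a current as an average over spanning trees (see \cite{Mau} for matrix versions), and the energy argument for the half-plane property of graphs (see \cite{COSW}).

\section{Preliminaries}
We call a univariate real polynomial \emph{real-rooted} if it is nonzero and all of its complex zeros are real. For a subset $S$ of a finite set $E$ we write $x^S=\prod_{i\in S}x_i$, and we abbreviate $S\cup\{i\}$ and $S\smallsetminus\{i\}$ by $S+i$ and $S-i$.

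\subsection{Multiple roots}
The next lemma is a version of the classical fact that the multiplicity of a hyperbolic polynomial at a real point can be read off in a direction of hyperbolicity \cite{ABG}. Estimating the roots by the sum of their squares is also a known device, compare \cite{AKLM}.

\begin{lem}\label{lem:mult}
Let $f\in\R[s,t]$ be such that $f(s,\cdot)$ is real-rooted for every $s\in\R$. If $t^k$ divides $f(0,t)$, then $s^k$ divides $f(s,0)$.
\end{lem}

\begin{proof}
We may assume that $k$ is the exact order of $f(0,t)$ at $t=0$. Choose $\varepsilon>0$ such that $f(0,t)\neq0$ for $0<|t|\leq\varepsilon$. For small $s$, Rouch\'e's theorem shows that $f(s,\cdot)$ has exactly $k$ zeros $t_1(s),\ldots,t_k(s)$ in the disc $|t|\leq\varepsilon$, none of them on the boundary. The function
\begin{equation*}
\sum_{j=1}^k t_j(s)^2=\frac1{2\pi\ii}\oint_{|t|=\varepsilon}t^2\,\frac{\partial_tf(s,t)}{f(s,t)}\,dt
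\end{equation*}
is analytic in $s$, nonnegative for real $s$, and zero at $s=0$. Hence it is $O(s^2)$. As the $t_j(s)$ are real, each of them is $O(s)$. The polynomial $f(s,t)/\prod_j(t-t_j(s))$ in $t$ is bounded on $|t|=\varepsilon$ uniformly for small $s$, and so also at $t=0$ by the maximum principle. Therefore $f(s,0)=O(s^k)$.
\end{proof}

\subsection{Stable polynomials}
This subsection is not used in \Cref{sec:amal}.

\begin{Def}
A polynomial $P\in\R[x_i\mid i\in E]$ is \emph{stable} if it has no zero all of whose coordinates have positive imaginary part. A matroid $M$ on $E$ has the \emph{half-plane property} if $h_M=\sum_Bx^B$ is stable, where $B$ runs over the bases of $M$. It has the \emph{weak half-plane property} if $\sum_Ba_Bx^B$ is stable for some nonzero real numbers $a_B$.
\end{Def}

In \Cref{sec:whpp} we use three standard facts.
\begin{enumerate}[(i)]
\item Differentiating a stable polynomial with respect to a variable, scaling a variable by a positive number, or setting a variable to a real number gives a stable polynomial or zero \cite[Lemma~2.4]{Wag}.
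\item The nonzero coefficients of a homogeneous stable polynomial all have the same sign \cite[Theorem~6.1]{COSW}.
\item Matroids representable over $\C$ have the weak half-plane property \cite[Corollary~8.2]{COSW}.
\end{enumerate}

\section{Real zero amalgamation}\label{sec:amal}
In this section $y$ and $z$ are single variables. The polynomials \eqref{eq:FG} can be written as
\begin{equation*}
F=\det\begin{pmatrix}2+x_2+y&0&0\\0&1+x_2&x_1\\0&x_1&1\end{pmatrix},\qquad
G=\det\begin{pmatrix}2+x_2+z&x_1&x_1\\x_1&1+x_2&0\\x_1&0&1\end{pmatrix}.
\end{equation*}
Both matrices are symmetric, have entries of degree at most one, and are positive definite at the origin. Since real symmetric matrices have real eigenvalues, $F$ and $G$ are real zero polynomials, and so are their powers. From \eqref{eq:FG} we see that $F|_{y=0}=G|_{z=0}$.

\begin{thm}\label{thm:amal}
For every $m\geq1$, the polynomials $F^m$ and $G^m$ have no real zero amalgam. In particular, the weak real zero amalgamation conjecture is false.
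\end{thm}

\begin{proof}
Suppose that $H\in\R[x_1,x_2,y,z]$ is a real zero amalgam. Both factors of $F$ vanish on the parabola
\begin{equation*}
\gamma(r)=(r,\ r^2-1,\ -r^2-1).
\end{equation*}
Fix $r\in\R$ and let $f(s,t)=H\bigl((1+t)\cdot(\gamma(r),s)\bigr)$. This is real-rooted in $t$ for every $s\in\R$, and $f(0,t)=F((1+t)\gamma(r))^m$ is divisible by $t^{2m}$. By \Cref{lem:mult}, $f(s,0)=H(\gamma(r),s)$ is divisible by $s^{2m}$.

So the coefficient of $s^m$ in $H(\gamma(r),s)$, which is a polynomial in $r$, vanishes for all real $r$. It therefore vanishes for $r=\ii$. But $\gamma(\ii)=(\ii,-2,0)$, and
\begin{equation*}
H(\ii,-2,0,s)=G(\ii,-2,s)^m=(-s)^m.
\end{equation*}
This is a contradiction.
\end{proof}

\begin{rem}
Degree three is the smallest possible, because the conjecture holds when both polynomials have degree at most two \cite[\S3]{SS}.
\end{rem}

\section{Weak half-plane property}\label{sec:whpp}
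The following quadrangle relation is due to Br\"and\'en \cite[\S6]{Bra}. We include its proof.

\begin{lem}\label{lem:quad}
Let $P=\sum_Na_Nx^N$ be multiaffine, homogeneous of degree $d$ and stable. Let $S\subseteq E$ have $d-2$ elements and let $i,j,k,l\in E\smallsetminus S$ be distinct. If $a_{S+i+j}=0$, then
\begin{equation*}
a_{S+i+k}\,a_{S+j+l}=a_{S+i+l}\,a_{S+j+k}.
\end{equation*}
\end{lem}

\begin{proof}
Differentiate $P$ with respect to the variables in $S$. Then put $x_k=s\in\R$ and $x_l=1$, and set all other variables except $x_i$ and $x_j$ to zero. The result
\begin{equation*}
(a_{S+i+k}\,s+a_{S+i+l})\,x_i+(a_{S+j+k}\,s+a_{S+j+l})\,x_j+a_{S+k+l}\,s
\end{equation*}
is stable or zero, so the coefficients of $x_i$ and $x_j$ cannot have opposite signs. Their product is thus nonnegative for all $s\in\R$. Hence its discriminant, which is the square of the difference of the two sides of the claim, is at most zero.
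\end{proof}

The matroid $P_8$ is the matroid of affine dependencies of the following points, which form an upper square $U=\{0,3,4,7\}$ and a lower square $L=\{1,2,5,6\}$ in $\R^3$:
\begin{equation*}
\begin{array}{llll}
0=(1,1,1),&3=(-1,-1,1),&4=(1,-1,1),&7=(-1,1,1),\\
1=(1,0,0),&2=(-1,0,0),&5=(0,1,0),&6=(0,-1,0).
\end{array}
\end{equation*}
The labels agree with those in \cite{KS}. We write $ef|gh$ for the set consisting of $e,f\in U$ and $g,h\in L$. It is coplanar exactly when the segments $ef$ and $gh$ are parallel. So the four-element sets that are not bases are $U$, $L$,
\begin{equation}\label{eq:nonbases}
34|12,\quad 07|12,\quad 04|56,\quad 03|25,\quad 03|16,\quad 47|15,\quad 47|26,
\end{equation}
and $37|56$. All of them are circuit-hyperplanes. The matroid $P_1$ of Mayhew and Royle \cite{MR} is the \emph{relaxation} of $P_8$ in which $37|56$ is declared to be a basis.

\begin{thm}\label{thm:relax}
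The matroid $P_8$ has the weak half-plane property, but its relaxation $P_1$ does not.
\end{thm}

\begin{proof}
The first claim holds because $P_8$ is representable over $\R$. Suppose that $P=\sum_N[N]\,x^N$ is stable, where $[N]>0$ if $N$ is a basis of $P_1$ and $[N]=0$ otherwise. We will show that $[37|56]=0$.

\emph{Step 1: scaling.} \Cref{lem:quad} for the nonbasis $U$ says that the positive matrix $([U-e+g])_{e\in U,\,g\in L}$ has rank one. After scaling the variables in $L$, its entries do not depend on $g$. Do the same with $U$ and $L$ interchanged; this preserves the first normalization. Now the coefficient of a basis with three points $i,j,k$ in the same square depends only on these three points. We denote it by $[ijk]$.

\emph{Step 2: equal coefficients.} Let $ef|gh$ be one of the sets \eqref{eq:nonbases}, and let $e'\in U$ and $g'\in L$ lie outside it. \Cref{lem:quad} with $S=\{g,h\}$ and $(i,j,k,l)=(e,f,e',g')$ gives $[ee'|gh]\,[ghg']=[ghg']\,[fe'|gh]$. Cancelling, and arguing likewise with the squares interchanged, we get
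\begin{equation*}
[ee'|gh]=[fe'|gh]\qquad\text{and}\qquad[ef|gg']=[ef|hg'].
\end{equation*}
We apply this rule repeatedly and record the nonbasis used above the equality sign:
\begin{gather*}
[04|12]\by{34|12}[03|12]\by{07|12}[37|12]\by{34|12}[47|12]\by{47|15}[47|25]\by{47|26}[47|56]\by{04|56}[07|56],\\
[03|26]\by{03|16}[03|12]\by{03|25}[03|15]\by{03|16}[03|56]\by{04|56}[34|56],\\
[34|15]\by{47|15}[37|15],\qquad[34|26]\by{47|26}[37|26].
\end{gather*}
The first two lines share $[03|12]$, so all their entries equal one number $c>0$. Next we use \Cref{lem:quad} with $S=\{0,1\}$, $(i,j,k,l)=(7,2,3,4)$ and with $S=\{0,5\}$, $(i,j,k,l)=(4,6,3,7)$:
\begin{equation*}
[037]\,[04|12]=[047]\,[03|12],\qquad[034]\,[07|56]=[047]\,[03|56].
\end{equation*}
Cancelling $c$ shows that $[034]=[037]=:b>0$.

\emph{Step 3: a double root.} Write the stable polynomial $\partial_{x_3}P$ as $x_0Q+R$, where $Q$ and $R$ do not involve $x_0$. By Step 2,
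\begin{equation*}
Q=b\,(x_4+x_7)(x_1+x_6+x_2+x_5)+c\,(x_1+x_6)(x_2+x_5).
\end{equation*}
For $u\in\R^3$ let $w$ be the point with $x_1=-x_6=u_1$, $x_2=-x_5=u_2$ and $x_4=-x_7=u_3$. With $\one$ denoting the all-ones vector, put
\begin{equation*}
f(s,t)=(1+st)\,Q(w+t\one)+s\,R(w+t\one).
\end{equation*}
For real $s\neq0$ this is $s$ times the value of $\partial_{x_3}P$ at $(1/s+t,\,w+t\one)$, so it is real-rooted in $t$ by stability. Moreover, $f(0,t)=(8b+4c)t^2$. By \Cref{lem:mult}, $s^2$ divides $f(s,0)=sR(w)$. Thus $R(w)=0$ for all $u$. Extracting the coefficient of $u_1u_2u_3$ yields
\begin{align*}
0={}&\bigl([34|12]-[37|12]\bigr)-\bigl([34|15]-[37|15]\bigr)\\
&-\bigl([34|26]-[37|26]\bigr)+\bigl([34|56]-[37|56]\bigr)\\
={}&(0-c)-0-0+\bigl(c-[37|56]\bigr)=-[37|56].\qedhere
\end{align*}
\end{proof}

\section{Quaternionic unimodular matroids}\label{sec:qu}
Let $\HH$ be the skew field of quaternions and $C$ a left $\HH$-subspace of $\HH^E$.

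\begin{Def}[\cite{PvZ}]
The \emph{elementary chains} of $C$ are its nonzero elements of inclusion-minimal support. We call $C$ \emph{unimodular} if, within each elementary chain, the nonzero entries have equal norm. In this case the supports of the elementary chains are the cocircuits of a matroid $M(C)$ \cite[Theorem~3.7]{PvZ}, and the matroids arising in this way are called \emph{quaternionic unimodular}.
\end{Def}

Let $C$ be unimodular and $M=M(C)$. The bases of $M$ are the minimal sets meeting every cocircuit. These are the minimal sets $B$ for which the restriction map $C\to\HH^B$ is injective, or equivalently the sets $B$ for which it is bijective. For a basis $B$ and $i\in B$, let $c^{B,i}\in C$ be the element that restricts to the $i$th unit vector of $\HH^B$. Its left multiples are all the elements of $C$ that vanish on $B-i$. Hence it is an elementary chain, and its nonzero entries have norm one. For $j\notin B-i$, the set $B-i+j$ is a basis if and only if $c^{B,i}_j\neq0$. In that case $c^{B-i+j,j}=(c^{B,i}_j)^{-1}c^{B,i}$, and so
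\begin{equation}\label{eq:recip}
c^{B-i+j,j}_i=(c^{B,i}_j)^{-1}=\overline{c^{B,i}_j}.
\end{equation}
Fix an element $e\in E$ that is not a loop. Let $\cI$ consist of the sets $I\subseteq E-e$ for which $I+e$ is a basis, and write $c^I=c^{I+e,e}$.

\begin{lem}\label{lem:kirchhoff}
For all $v\in C$ and $x\in\R^E$ we have
\begin{equation*}
h_M(x)\,v_e=\sum_{i\in E}\sum_{I\in\cI}x_i\,x^I\,v_i\,\overline{c^I_i}.
\end{equation*}
\end{lem}

\begin{proof}
For every basis $B$ we have $v_e=\sum_{i\in B}v_ic^{B,i}_e$. Multiply by $x^B$ and sum over $B$. The pairs $(B,i)$ with $c^{B,i}_e\neq0$ correspond, via $B=I+i$, to the pairs $(I,i)$ with $I\in\cI$ and $c^I_i\neq0$. For these, $c^{B,i}_e=\overline{c^I_i}$ by \eqref{eq:recip}.
\end{proof}

\begin{thm}\label{thm:qu}
The polynomial $h_M$ is stable for every quaternionic unimodular matroid $M$.
\end{thm}

\begin{proof}
We use induction on the rank. In rank zero, $h_M=1$. Otherwise choose $e$ as above. The space $C'=\{v\in C\mid v_e=0\}$ is unimodular, since its elementary chains are elementary chains of $C$. The set of bases of $M(C')$ is $\cI$. So $g=\sum_{I\in\cI}x^I$ is stable by induction.

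Identify $\HH$ with $\R^4$, so that the real part of $p\overline q$ is the standard inner product $\langle p,q\rangle$. For $J\in\cI$, take real parts in \Cref{lem:kirchhoff} with $v=c^J$:
\begin{equation*}
h_M(x)=\sum_{i\in E}\sum_{I\in\cI}x_i\,x^I\,\langle c^J_i,c^I_i\rangle.
\end{equation*}
This is an identity of real polynomials, so it holds at every $z\in\C^E$. Multiplying by $\overline{z^J}$ and summing over $J\in\cI$ gives
\begin{equation*}
h_M(z)\,\overline{g(z)}=\sum_{i\in E}z_i\,\Bigl\|\sum_{I\in\cI}z^Ic^I_i\Bigr\|^2,
\end{equation*}
where the $c^I_i\in\R^4$ are regarded as vectors in $\C^4$ with its Hermitian norm. Now let all $z_i$ have positive imaginary part. Every summand on the right has nonnegative imaginary part. The summand for $i=e$ is $z_e|g(z)|^2$, whose imaginary part is positive. Hence $h_M(z)\neq0$.
\end{proof}

\end{document}
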